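\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{ques}{Question}

\title{A structure theorem for sets with unique multiset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  An $n$-element subset $A$ of an abelian group is a UMS set if no
  other multiset of $n$ elements of $A$ has the same sum as $A$. It has
  been asked which groups of order below $2^n$ contain such a set. We
  classify the UMS sets in groups of order at most $1.04 \cdot 2^n$,
  assuming only that $\{2a \mid a \in A\}$ has at least $r_0$ elements,
  where $r_0$ is an absolute constant. This answers the question for
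  every group of $2$-rank at most $n - r_0$: the groups that occur are
  \[ \Z_{2^c - 1} \times \prod_i \Z_{2^{k_i}}, \qquad c \ge 2, \quad
  c + \sum_i k_i = n, \quad \sum_i (2^{k_i} - 1) < n. \]
\end{abstract}

\section{Introduction}

A subset $A = \{a_1, \ldots, a_n\}$ of a finite abelian group $G$ is
called a \emph{UMS set} (for ``unique multiset sum'') if $A$ is the
only multiset of $n$ elements of $A$ whose sum is $a_1 + \cdots + a_n$.
This property is unaffected by translation. We say that $A$ \emph{spans}
$G$ if the differences $a_i - a_j$ generate $G$, and we write $r(A)$ for
the number of distinct elements among $2a_1, \ldots, 2a_n$. The
\emph{$2$-rank} of $G$ is the dimension of $\{x \in G \mid 2x = 0\}$
over $\Z_2$.

Fonollosa \cite{Fonollosa} showed that the least $N$ for which
$\{1, 2, 4, \ldots, 2^{n-1}\}$ is a UMS set in $\Z_N$ is
$2^n - 2^{\lfloor \log_2 n \rfloor}$, and he conjectured that no other
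set admits a smaller modulus. The problem is studied for arbitrary finite
abelian groups in \cite{UMS}, where the conjecture is extended as
follows (Conjectures 22 and 24).

\begin{conj} \label{conj}
  Suppose that $G$ contains a UMS set of size $n$. If the Sylow
  $2$-subgroup of $G$ is cyclic, then
  $|G| \ge 2^n - 2^{\lfloor \log_2 n \rfloor}$. If $|G|$ is odd, then
  $|G| \ge 2^n - 1$.
\end{conj}

Without a hypothesis on $G$, the correct bound is $|G| \ge 2^{n-1}$ (see
\cite{UMS}, Theorem 3), which is attained by $0$ together with a basis of
$\Z_2^{n-1}$. Conjecture \ref{conj} is verified in \cite{UMS} for
$n \le 7$. However, the best general bounds recorded there for cyclic
groups and for groups of odd order exceed $2^{n-1}$ only by a factor
$1 + O(n^{-1/2})$. Section 9 of the same paper raises the broader
question of \emph{which} groups of order at most
$2^n - 2^{\lfloor \log_2 n \rfloor}$ contain UMS sets of size $n$. That
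question is the subject of this paper.

We first describe the sets that arise. Write $[n] = \{1, \ldots, n\}$. A
\emph{doubling map} is a map $\pi \colon [n] \to [n] \cup \{0\}$ with no
fixed point and at most one cycle. Let $G_\pi$ be the abelian group with
generators $a_1, \ldots, a_n$ and relations $2a_i = a_{\pi(i)}$, where
$a_0 = 0$, and let $A_\pi = \{a_1, \ldots, a_n\}$. If $i \in [n]$ is not
on the cycle, its \emph{height} $h(i)$ is the largest $s \ge 0$ with
$i \in \pi^s([n])$, where we set $\pi(0) = 0$. We call $\pi$
\emph{admissible} if one of the following holds:
\begin{itemize}
\item[(i)] $\pi$ has no cycle;
\item[(ii)] $\pi$ has a cycle $Z$, $0 \notin \pi([n])$, and
  $\sum_{i \in [n] \setminus Z} 2^{h(i)} < n$;
\item[(iii)] $\pi$ has a cycle $Z$ of odd length, and $h(i) = 0$ for all
  $i \in [n] \setminus Z$.
\end{itemize}
We will see that $A_\pi$ is a UMS set exactly when $\pi$ is admissible.
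The sets of \cite{Fonollosa} come from a single path leading into a
cycle. Further examples are built in \cite{UMS} by gluing and lifting,
and we claim no novelty for the constructions. Our first main result
says that nothing else can occur.

\begin{thm} \label{thm: sets}
  There is an absolute constant $r_0$ with the following property. Let
  $A$ be a UMS set of size $n$ spanning $G$, and suppose that
  \[ r(A) \ge r_0 \qquad \text{and} \qquad |G| \le 1.04 \cdot 2^n. \]
  Then there are an admissible doubling map $\pi$ and an isomorphism
  $G \to G_\pi$ taking a translate of $A$ to $A_\pi$.
\end{thm}

\noindent The second main result determines the groups.

\begin{thm} \label{thm: groups}
  Let $G$ be an abelian group of order at most $1.04 \cdot 2^n$ and
  $2$-rank at most $n - r_0$. Then $G$ contains a UMS set of size $n$ if
  and only if either $|G| = 2^n$, or
  \[ G \cong \Z_{2^c - 1} \times \prod_i \Z_{2^{k_i}} \quad \text{with}
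  \quad c \ge 2, \quad c + \sum_i k_i = n, \quad
  \sum_i (2^{k_i} - 1) < n. \]
\end{thm}

For example, if $n > r_0$, the moduli $N \le 1.04 \cdot 2^n$ for which
$\Z_N$ contains a UMS set of size $n$ are $2^n$ and the numbers
$2^n - 2^k$ with $1 \le 2^k \le n$. The cases of $2$-rank zero and one
give Conjecture \ref{conj} for $n > r_0$. We do not compute $r_0$, and we
do not settle the conjecture for $8 \le n \le r_0$. For groups of
arbitrary $2$-rank, we determine the possible orders up to finitely many
ratios.

\begin{cor} \label{cor: ratios}
  Consider all ratios $|G|/2^n \le 1.04$, where $n$ is arbitrary and $G$
  is spanned by a UMS set of size $n$. All but finitely many of these
  numbers are of the form $1 - 2^{-c}$.
\end{cor}

In Section \ref{sec: apery}, we attach a semigroup to a UMS set and
count one of its Ap\'ery sets. Section \ref{sec: cube} bounds the
overlaps between translates of the set of subset sums, and Section
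\ref{sec: doubling} treats doubling maps. The main results are proved in
Section \ref{sec: main}. Section \ref{sec: conclusions} discusses the
constants and what remains open.

\section{Ap\'ery sets} \label{sec: apery}

Let $A$ be a UMS set spanning $G$. We work in $\Gamma = \Z \times G$,
and we call the first coordinate of an element its \emph{degree}. The
elements $g_i = (1, a_i)$ generate $\Gamma$. For $v \in \Z^n$, put
$\varphi(v) = \sum_i v_i g_i$, and say that $v$ \emph{represents}
$\varphi(v)$. Writing $v \ge -1$ when every entry of $v$ is at least
$-1$, the UMS property reads
\begin{equation} \label{eq: ums}
  \text{if $v \ge -1$ and $\varphi(v) = 0$, then $v = 0$.}
\end{equation}

For $S \subset [n]$, let $\one_S$ be the indicator vector of $S$, let
$g_S = \varphi(\one_S)$, and let $S^c = [n] \setminus S$. With
$\N = \{0, 1, 2, \ldots\}$, define
\[ \sigma = g_{[n]}, \qquad U = \varphi(\N^n), \qquad
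C = \{g_S \mid S \subset [n]\}, \qquad
J = \bigcup_{i=1}^n (U + 2g_i). \]

\begin{lem} \label{lem: basic}
  The only vector in $\N^n$ representing $g_S$ is $\one_S$.
  Consequently, $|C| = 2^n$, the semigroup $U$ is the disjoint union of
  $C$ and $J$, and
  \begin{equation} \label{eq: reflect}
    \sigma - u \notin U \quad \text{for every } u \in J.
  \end{equation}
\end{lem}
\begin{proof}
  If $v \in \N^n$ represents $g_S$, apply \eqref{eq: ums} to
  $v - \one_S$. The statements about $C$ follow at once. If $u \in J$
  and $\sigma - u \in U$, then $\sigma \in J \cap C$, which is
  impossible.
\end{proof}

\noindent In particular, $g_S - g_T \in U$ only when $T \subset S$.

As for numerical semigroups (see Chapter 1 of \cite{RosalesSanchez}), we
call $U \setminus (U + 2g_j)$ the \emph{Ap\'ery set} of $2g_j$. It is the
disjoint union of $C$ and
\[ W_j = J \setminus (U + 2g_j). \]

\begin{lem} \label{lem: apery}
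  For each $j$, we have $|W_j| = 2|G| - 2^n$.
\end{lem}
\begin{proof}
  The quotient $\Gamma / \langle 2g_j \rangle$ has order $2|G|$. The
  image of $U$ is a generating submonoid of this finite group, so it is
  the whole group. Degrees in $U$ are non-negative, so each coset of
  $\langle 2g_j \rangle$ meets $U$ in a set of the form
  $\{u, u + 2g_j, u + 4g_j, \ldots\}$. Hence the Ap\'ery set has $2|G|$
  elements.
\end{proof}

Thus, when $|G|$ is close to $2^n$, the set $W_j$ is hardly larger than
$C$. We will find large pieces of many translates of $C$ inside $W_j$,
and these translates must then overlap.

\section{Bounds on translates of $C$} \label{sec: cube}

For $z \in \Gamma$ and a uniformly random $S \subset [n]$, define
\[ q(z) = \Pr(g_S + z \in C), \qquad f(z) = \Pr(g_S + z \notin U). \]
A \emph{pair for $z$} is a pair $(P, N)$ of disjoint subsets of $[n]$
with $z = g_P - g_N$, and its \emph{size} is $|P| + |N|$. We have
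$g_S + z \in C$ exactly when $N \subset S \subset P^c$ for some pair for
$z$, and by Lemma \ref{lem: basic} this pair is determined by $S$.
Therefore,
\begin{equation} \label{eq: q}
  q(z) = \sum_{(P, N)} 2^{-|P| - |N|}.
\end{equation}
The first three parts of the next lemma come from Bollob\'as's
inequality for set pairs \cite{Bollobas}. We include its standard proof
by random orderings, since the fourth part uses the same events.

\begin{lem} \label{lem: overlap}
  Let $z \in \Gamma$.
  \begin{itemize}
  \item[(a)] If $z \ne 0$, then $q(z) \le 1/2$.
  \item[(b)] If $\deg z \ge 2$, then $q(z) \le 1/4$.
  \item[(c)] For $m \ge 1$, the pairs of size at least $m$ contribute at
    most $m^{-1/2}$ to \eqref{eq: q}.
  \item[(d)] If $\deg z = 1$ and $z \notin \{g_1, \ldots, g_n\}$, then
    $q(z) \le 3f(z)$.
  \end{itemize}
\end{lem}
\begin{proof}
  Let $(P, N)$ and $(P', N')$ be distinct pairs for $z$. By
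  \eqref{eq: ums}, the vector $\one_{P'} - \one_{N'} - \one_P + \one_N$
  has an entry equal to $-2$, so $P \cap N' \ne \emptyset$. Likewise,
  $P' \cap N \ne \emptyset$.

  Let $\xi_1, \ldots, \xi_n$ be independent and uniform in $[0, 1]$, and
  let $E_{P,N}$ be the event that $\xi_i < \xi_j$ for all $i \in N$ and
  $j \in P$. By the previous paragraph, these events are disjoint, so
  \[ \sum_{(P, N)} \binom{|P| + |N|}{|N|}^{-1} \le 1. \]
  The contribution of any collection of pairs to \eqref{eq: q} is thus
  at most the largest value of $\binom{\ell}{k} 2^{-\ell}$ over the
  collection, where $\ell = |P| + |N|$ and $k = |N|$. For $\ell \ge 1$,
  this value is at most $1/2$ and at most $\ell^{-1/2}$, giving (a) and
  (c).

  For (b), note that $\ell - 2k = \deg z$. If $\ell - 2k \ge 3$, then at
  least four of the coefficients $\binom{\ell}{i}$ are at least
  $\binom{\ell}{k}$. If $\ell = 2k + 2$, the value is $1/4$ at $k = 0$,
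  and passing from $k$ to $k + 1$ multiplies it by
  $\frac{(2k+3)(2k+4)}{4(k+1)(k+3)} \le 1$.

  In (d), every pair has $|N| = k \ge 1$ and $|P| = k + 1$. The set
  $S = \{i \mid \xi_i < 1/2\}$ is uniformly random. If $E_{P,N}$ occurs
  and $\max_{i \in N} \xi_i > 1/2$, then $S \cap P = \emptyset$ and
  $N \not\subset S$, so $g_S + z = g_{S \cup P} - g_N \notin U$. This
  happens with probability
  \[ \int_{1/2}^1 k s^{k-1} (1 - s)^{k+1} \, ds \ge
  \frac{k}{k + 2} \, 2^{-2k-1} \ge \frac{1}{3} \, 2^{-|P| - |N|}. \]
  Summing over the disjoint events gives $f(z) \ge q(z)/3$.
\end{proof}

\section{Doubling maps} \label{sec: doubling}

\begin{lem} \label{lem: doubling}
  Let $\pi$ be a doubling map. Then $A_\pi$ has $n$ elements, and it is
  a UMS set if and only if $\pi$ is admissible. If $\pi$ has no cycle,
  then $|G_\pi| = 2^n$. If $\pi$ has a cycle $Z$ of length $c$, then
  $G_\pi \cong \Z_{2^c - 1} \times \prod_i \Z_{2^{k_i}}$, where
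  $c + \sum_i k_i = n$ and the number of indices of height $s$ is the
  number of $i$ with $k_i > s$. In particular,
  \[ \sum_{i \in [n] \setminus Z} 2^{h(i)} = \sum_i (2^{k_i} - 1). \]
\end{lem}
\begin{proof}
  Given a multiset of indices, a \emph{carry} replaces two copies of $i$
  by one copy of $\pi(i)$, or deletes them if $\pi(i) = 0$. It preserves
  the sum and reduces the size, so repeated carrying ends at a subset of
  $[n]$.

  If there is no cycle, the relation matrix is triangular in a suitable
  order, so $|G_\pi| = 2^n$. Every element is a subset sum by carrying,
  so the subset sums are distinct. A multiset with the same sum as $[n]$
  therefore carries to $[n]$, and if it has size $n$, it equals $[n]$.

  Now suppose that there is a cycle. The relation matrix is block
  triangular, and $|G_\pi| = (2^c - 1) 2^{n-c}$. Adding the relations
  along $Z$ shows that $\sum_{i \in Z} a_i = 0$. Hence every element is
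  the sum of a subset not containing $Z$. There are exactly $|G_\pi|$
  such subsets, so their sums are distinct. Since $c \ge 2$, the $a_i$
  are distinct.

  The subgroup $2^s G_\pi$ is generated by the $a_i$ with
  $i \in \pi^s([n])$. Carrying within these indices gives
  $|2^s G_\pi| = (2^c - 1) 2^{m_s}$, where $m_s$ counts the indices
  outside $Z$ of height at least $s$. For large $s$, this subgroup is
  generated by any one $a_i$ with $i \in Z$. Thus $G_\pi$ has the stated
  form with $m_s = \sum_i \max(k_i - s, 0)$, which gives the assertions
  about heights.

  Finally, the only subsets with the same sum as $[n]$ are $[n]$ and
  $[n] \setminus Z$. So $A_\pi$ fails to be a UMS set exactly when
  reversed carries, starting from $[n] \setminus Z$, can increase the
  size by $c$. Such moves never produce an index in $Z$. If
  $0 \notin \pi([n])$, each move adds one to the size, and the largest
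  total increase is $\sum_{i \notin Z} (2^{h(i)} - 1)$. This is less
  than $c$ exactly in case (ii). If $0 \in \pi([n])$, every even
  increase is possible, and every odd increase is possible as soon as
  some height is positive. If all heights are zero, no odd increase is
  possible. This gives case (iii). (When $0 \notin \pi([n])$, condition
  (iii) implies (ii).)
\end{proof}

\noindent Note that $\frac{3}{4} \cdot 2^n \le |G_\pi| \le 2^n$ in all
cases. We now return to the notation of Section \ref{sec: apery} and give
a criterion for recognizing $A_\pi$.

\begin{lem} \label{lem: recognize}
  Suppose that $r(A) \ge 2$ and $|G| > 2^{n-1}$, and that some
  $t \in \Gamma$ of degree $1$ satisfies
  \begin{equation} \label{eq: closed}
    2g_j - t \in \{g_1, \ldots, g_n, t\} \quad \text{for all } j \in [n].
  \end{equation}
  Then the conclusion of Theorem \ref{thm: sets} holds.
\end{lem}
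\begin{proof}
  After translating $A$, we may assume that $t = (1, 0)$, so that
  $2a \in A \cup \{0\}$ for all $a \in A$. Since $r(A) \ge 2$, some
  $a \in A$ has $2a \ne 0$. If $0$ were in $A$, we could replace $0$ and
  $2a$ by two copies of $a$, so $0 \notin A$. Hence the equations
  $2a_i = a_{\pi(i)}$ define a map $\pi$ without fixed points.

  Suppose that $\pi$ has two cycles $Z_1$ and $Z_2$. Delete $Z_1$, whose
  sum is $0$, and perform $|Z_1|$ reversed carries within $Z_2$. This
  contradicts the UMS property, so $\pi$ is a doubling map. The natural
  map $G_\pi \to G$ is onto and $|G_\pi| \le 2^n < 2|G|$, so it is an
  isomorphism. Lemma \ref{lem: doubling} shows that $\pi$ is admissible.
\end{proof}

\section{Proofs of the main theorems} \label{sec: main}

Most of the work lies in the case where $r(A)$ is comparable to $n$.

\begin{lem} \label{lem: linear}
  There is an $n_0$ such that if $n \ge n_0$, $r(A) \ge n/3$, and
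  $|G| \le 1.04 \cdot 2^n$, then $|G| > 2^{n-1}$ and \eqref{eq: closed}
  holds for some $t$ of degree $1$.
\end{lem}
\begin{proof}
  Suppose that there is a sequence of counterexamples with
  $n \to \infty$. All objects below depend on the term of the sequence,
  and we will pass to a subsequence a bounded number of times. A set of
  indices is \emph{large} if its size is at least a positive constant
  times $n$. Fix a large set $R \subset [n]$ on which the elements $2g_i$
  are distinct. By Lemma \ref{lem: apery},
  \begin{equation} \label{eq: W}
    |W_j| \le 1.08 \cdot 2^n \quad \text{for all } j.
  \end{equation}

  A family of vectors $(w_i)_{i \in I}$ is \emph{spread} if $I$ is large,
  the supports have bounded size, and every coordinate lies in $o(n)$ of
  the supports, uniformly. We call $\tau \in \Gamma$ a \emph{center} if
  there is a spread family of vectors $w_i \in \{-1, 0, 1\}^n$, indexed
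  by a subset of $R$, such that
  \[ 2g_i = \tau + \varphi(w_i). \]
  We then write $w_i = \one_{P_i} - \one_{N_i}$ with $P_i$ and $N_i$
  disjoint. We call $\eta \in \Gamma$ \emph{ascending} if it is
  represented by every member of some spread family of non-zero vectors
  $v_i \ge -1$. Every center is ascending, as we may take
  $v_i = 2 \cdot \one_{\{i\}} - w_i$.

  \medskip \noindent \emph{Step 1. If $\eta$ is a sum of a fixed number
    $k \ge 1$ of ascending elements, then $g_S + \eta \in J$ for all but
    $o(2^n)$ sets $S$.}

  Fix $m \ge 2$. For large $n$, we can greedily choose $m$ vectors from
  each of the $k$ families so that all $km$ supports are disjoint. Adding
  them in groups of $k$ gives $m$ non-zero vectors $v \ge -1$
  representing $\eta$. Their supports are disjoint and have size at most
  some $L$ independent of $m$ and $n$.

  Each of these vectors $v$ has an entry at least $2$, since otherwise
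  $v' - v$ would contradict \eqref{eq: ums} for any other one $v'$. Thus
  $g_S + \eta = \varphi(\one_S + v) \in J$ whenever $\supp v \subset S$.
  The proportion of exceptional $S$ is at most $(1 - 2^{-L})^m$, and $m$
  was arbitrary.

  \medskip \noindent \emph{Step 2. Let $I \subset R$ be large, let
    $\delta > 0$ be fixed, and suppose that for some $j$ we have sets
    $Y_i \subset (C + 2g_i) \cap W_j$ with $|Y_i| \ge \delta 2^n$ for
    $i \in I$. Then there is a center, with vectors $w_i'$ indexed by a
    subset of $I$, such that the negative entries of each $w_i'$ lie in a
    set $S_i$ with $g_{S_i} + 2g_i \in Y_i$.}

  By \eqref{eq: W} and the Cauchy--Schwarz inequality,
  \[ \sum_{i, i' \in I} |Y_i \cap Y_{i'}| \ge
  \frac{(|I| \delta 2^n)^2}{|W_j|} \ge \frac{\delta^2}{2} |I|^2 2^n. \]
  So for some $i_0$, at least $\delta^2 |I| / 4$ indices $i$ satisfy
  $|Y_i \cap Y_{i_0}| \ge \delta^2 2^n / 4$. For each of them, Lemma
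  \ref{lem: overlap}(c) with $z = 2g_i - 2g_{i_0}$ gives a common element
  $g_{S_i} + 2g_i = g_{S_i'} + 2g_{i_0}$ for which
  $w_i' = \one_{S_i'} - \one_{S_i}$ has support of bounded size. Then
  $2g_i = \tau' + \varphi(w_i')$ with $\tau' = 2g_{i_0}$.

  If this family is not spread, then along a subsequence, a large
  subfamily has the same non-zero entry $\varepsilon$ in some coordinate
  $l$. Restrict to that subfamily, set this entry to zero, and add
  $\varepsilon g_l$ to $\tau'$. The supports shrink each time, so after a
  bounded number of repetitions the family is spread.

  \medskip \noindent \emph{Step 3. There is a center.}

  Let $i, j \in R$ be distinct, and put $z = 2g_i - 2g_j \ne 0$. If
  $g_S + z \in J$, then $g_{S^c} - z \notin U$ by \eqref{eq: reflect}.
  Hence
  \[ f(z) + f(-z) \ge 1 - q(z) \ge \frac{1}{2}. \]
  By averaging, there is a $j \in R$ such that $f(2g_i - 2g_j) \ge 1/4$
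  for at least $(|R| - 1)/2$ indices $i \in R$. For these $i$, the set
  $Y_i = (C + 2g_i) \cap W_j$ has at least $2^n/4$ elements, and Step 2
  applies.

  \medskip \noindent \emph{Step 4. There is a center $t$ for which every
    $N_i$ is empty.}

  Let $\tau$ be a center with $N_i \ne \emptyset$ for a large set of
  indices. We claim that there is a center $\tau'$ with $\tau - \tau'$
  ascending. Fix an index $j$ of the family of $\tau$. There is still a
  large set of $i$ with $N_i \ne \emptyset$ and
  $\supp w_i \cap \supp w_j = \emptyset$. For these $i$, let
  \[ Y_i = \{ g_S + 2g_i \mid S \cap (\supp w_i \cup \supp w_j) =
  \emptyset \}. \]
  For such a set $S$, Lemma \ref{lem: basic} gives
  \[ g_S + 2g_i - 2g_j = g_{S \cup P_i \cup N_j} - g_{N_i \cup P_j}
  \notin U, \]
  so $Y_i \subset W_j$. Step 2 provides a center $\tau'$ whose vectors
  $w_i'$ have no negative entry on $\supp w_i$. The vectors $w_i' - w_i$
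  form a spread family representing $\tau - \tau'$. Their entries are at
  least $-1$, and they are positive on $N_i$. This proves the claim.

  Starting with the center $\tau_0$ of Step 3, suppose that the claim can
  be applied $k$ times, giving centers $\tau_1, \ldots, \tau_k$. For
  $a < b$, the element $\tau_a - \tau_b$ is a sum of ascending elements.
  By Step 1, any two of the sets $C + \tau_a$ therefore share $o(2^n)$
  elements, and each has $o(2^n)$ elements outside $J$.

  Let $L$ bound the sizes of the supports in the family of $\tau_0$, and
  let $w_j$ belong to that family. There are at least $2^{n-L}$ sets $T$
  for which $\one_T + w_j$ is the indicator vector of a set $S$. For
  these,
  \[ g_S + \tau_a - 2g_j = \sigma - (g_{T^c} + \tau_0 - \tau_a). \]
  If $a \ge 1$, then by Step 1 and \eqref{eq: reflect}, this lies outside
  $U$ with $o(2^n)$ exceptions. It follows that
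  $|W_j| \ge (k 2^{-L} - o(1)) 2^n$, so $k \le 1.08 \cdot 2^L$ by
  \eqref{eq: W}. The process thus stops at a center having
  $N_i = \emptyset$ for at least half of its indices, and we keep only
  those indices.

  \medskip \noindent \emph{Step 5. The center $t$ has degree $1$.}

  We have $2g_i = t + g_{P_i}$ for all $i$ in a large set $I \subset R$.
  Each $P_i$ has size $d = 2 - \deg t$, and the $P_i$ are distinct, so
  $d \ge 1$. Suppose that $d \ge 2$. Fix $j \in I$, and put $P = P_j$.

  If $P \not\subset S$, then $g_S + t - 2g_j = g_S - g_P \notin U$. By
  Step 1, the set $W_j$ therefore has at least $(3/4 - o(1)) 2^n$
  elements in $C + t$.

  Next, consider the sets $S$ meeting $P$, of which there are at least
  $\frac{3}{4} \cdot 2^n$. For these, $u = g_S + g_P$ lies in $J$. Since
  $\deg(g_P - t) = 2d - 2 \ge 2$, Lemma \ref{lem: overlap}(b) shows that
  $u - t \in C$ for at most $2^n/4$ of them. For the others, there are
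  two cases.
  \begin{itemize}
  \item If $u - t \notin U$, then $u \in W_j \setminus (U + t)$, because
    $U + 2g_j \subset U + t$.
  \item If $u - t \in J$, then
    $g_{S^c} + 2t - 2g_j = \sigma - (u - t) \notin U$. By Step 1, we get
    $g_{S^c} + 2t \in W_j \cap (J + t)$ with $o(2^n)$ exceptions.
  \end{itemize}
  The sets $C + t$, $J + t$, and $\Gamma \setminus (U + t)$ are disjoint.
  Hence $|W_j| \ge (5/4 - o(1)) 2^n$, contradicting \eqref{eq: W}.

  \medskip \noindent \emph{Step 6. We have $|G| \ge (1 - o(1)) 2^n$.}

  By Step 5, the set $B$ of indices $b$ with $t + g_b \in J$ is large.
  Put $M = n^{2/3}$. Call $S$ \emph{good} if $|S|$ is within $M$ of $n/2$
  and each of $S$ and $S^c$ contains at least $10M$ elements of $B$. By
  Chebyshev's inequality, all but $o(2^n)$ sets are good. If $S$ is good,
  then
  \begin{equation} \label{eq: line}
    g_S + kt \in J \quad \text{and} \quad g_S - kt \notin U \qquad
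    \text{for } 1 \le k \le 10M.
  \end{equation}
  The first statement follows by pairing each copy of $t$ with an element
  of $S \cap B$. The second follows from the first for $S^c$, together
  with \eqref{eq: reflect}.

  We refer to the cosets of $\langle t \rangle$ as \emph{lines}. There
  are $|G|$ of them. By \eqref{eq: line} and a comparison of degrees, the
  elements $g_S$ with $S$ good lie on distinct lines. This proves Step 6.
  Call these lines \emph{good}. Setting $\beta = 0.04$, at most
  $(\beta + o(1)) 2^n$ lines are not good.

  \medskip \noindent \emph{Step 7. The element $t$ satisfies
    \eqref{eq: closed}.}

  Suppose that \eqref{eq: closed} fails for some $j$. Put $y = 2g_j - t$
  and $\gamma = y - t$. Then $y$ has degree $1$ and is none of the $g_i$,
  while $\gamma$ has degree $0$ and is non-zero.

  As $S$ ranges over the good sets, the elements $g_S + \gamma$ lie on
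  distinct lines. Hence at least $(1 - \beta - o(1)) 2^n$ good sets $S$
  satisfy
  \begin{equation} \label{eq: shift}
    g_S + \gamma = g_{S'} + kt
  \end{equation}
  with $S'$ good and $|k| \le 2M$, and distinct $S$ give distinct $S'$.
  Since $g_{S'} + (k + 2)t = g_S + 2g_j$ lies in $J$, \eqref{eq: line}
  forces $k \ge -1$. Thus $g_S + y = g_{S'} + (k + 1)t \in U$. Using
  Lemma \ref{lem: overlap}(d), we obtain
  \begin{equation} \label{eq: fq}
    f(y) \le \beta + o(1), \qquad q(y) \le 3\beta + o(1).
  \end{equation}
  In \eqref{eq: shift}, the value $k = -1$ occurs at most $q(y) 2^n$
  times, and $k = 0$ occurs at most $q(\gamma) 2^n \le 2^{n-1}$ times. So
  $k \ge 1$ for at least $(1/2 - 4\beta - o(1)) 2^n$ sets $S$.

  Now define
  \[ X = \{ u + kt \mid u \in U, \ \deg u \ge n/2 - 2M, \ k \ge 0 \}. \]
  This set is closed under adding $t$ and under adding $2g_j$. By
  \eqref{eq: line}, it meets the line through a good $g_S$ in exactly
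  $\{g_S + kt \mid k \ge 0\}$. In the rest of the proof, we count only
  elements of degree at most $n/2 + M$. Translation by $\gamma$ permutes
  the finitely many elements of each degree, so with this convention,
  \begin{equation} \label{eq: balance}
    |X \setminus (X + \gamma)| = |(X + \gamma) \setminus X|.
  \end{equation}

  Whenever $k \ge 1$ in \eqref{eq: shift}, we have $g_{S'} \in X$ and
  $g_{S'} - \gamma = g_S - kt \notin X$. The left side of
  \eqref{eq: balance} is therefore at least $(1/2 - 4\beta - o(1)) 2^n$.

  For the right side, let $v = u + kt + \gamma \notin X$, with $u$ and
  $k$ as in the definition of $X$. Then $v + 2t = u + 2g_j + kt \in X$,
  so each line contains at most two such $v$. The lines that are not good
  contribute at most $(2\beta + o(1)) 2^n$. On a good line, we have
  $v = g_T - lt$ with $T$ good and $l \ge 1$, and
  \[ u + 2g_j = g_T + (2 - l - k) t. \]
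  This element lies in $X \cap J$, so $2 - l - k \ge 1$. Hence $l = 1$,
  $k = 0$, and $u + y = g_T$. There are at most $q(y) 2^n$ possibilities
  with $u \in C$. If $u \in J$, then $g_{T^c} + y = \sigma - u \notin U$,
  which leaves at most $f(y) 2^n$ possibilities. By \eqref{eq: fq}, the
  right side of \eqref{eq: balance} is at most $(6\beta + o(1)) 2^n$.

  We conclude that $1/2 \le 10\beta = 0.4$, which is false. This proves
  Step 7, and Steps 6 and 7 contradict our choice of the sequence.
\end{proof}

To handle sets with $r(A)$ much smaller than $n$, we identify elements
having the same double. Let $R \subset [n]$ contain exactly one index for
each value of $2g_i$. For $i \notin R$, let $i^* \in R$ be the index with
$2g_{i^*} = 2g_i$, and put $\gamma_i = a_i - a_{i^*}$. This is an element
of order $2$ in $G$.

\begin{lem} \label{lem: twins}
  The $2$-rank of $G$ is at least $n - r(A)$. If $n \ge 2r(A)$, then for
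  some $i \notin R$, the image $\bar{A}$ of $A \setminus \{a_i\}$ in
  $G / \langle \gamma_i \rangle$ is a spanning UMS set of size $n - 1$
  with $r(\bar{A}) = r(A)$.
\end{lem}
\begin{proof}
  Suppose that a non-empty sum of distinct $\gamma_i$ is zero. Since
  $\gamma_i = -\gamma_i$, we may give alternating signs to the terms
  sharing the same $i^*$. This yields a non-zero vector in
  $\{-1, 0, 1\}^n$ representing $0$, contrary to \eqref{eq: ums}. So the
  $n - r(A)$ elements $\gamma_i$ are independent over $\Z_2$.

  Suppose that $n \ge 2r(A)$. If every $\gamma_i$ were a difference of
  two doubles of elements of $A$, we would obtain a multigraph with at
  least $r(A)$ edges on the $r(A)$ doubles. A cycle in it would give a
  dependence among the $\gamma_i$. Hence some $\gamma_i$ is not such a
  difference, and for this $i$ we have $r(\bar{A}) = r(A)$.

  Let $v \ge -1$ be a vector with $v_i = 0$ that represents $0$ in
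  $\Z \times G / \langle \gamma_i \rangle$. Then $v$ or
  $v - \one_{\{i\}} + \one_{\{i^*\}}$ represents $0$ in $\Gamma$. By
  \eqref{eq: ums}, the second is impossible and the first forces $v = 0$.
  Thus $\bar{A}$ has $n - 1$ elements and is a UMS set. It spans because
  $a_i$ and $a_{i^*}$ have the same image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sets}]
  Let $r_0 = \max(n_0, 2)$, write $r = r(A)$, and use induction on $n$.
  If $n \le 3r$, the result follows from Lemmas \ref{lem: linear} and
  \ref{lem: recognize}, since $n \ge r \ge n_0$.

  Suppose that $n > 3r$, and take $i$ and $\bar{A}$ from Lemma
  \ref{lem: twins}. By induction, a translate of $\bar{A}$ is isomorphic
  to some $A_\pi$, indexed by $[n] \setminus \{i\}$. In particular,
  $|G| = 2|G_\pi| \ge \frac{3}{4} \cdot 2^n$. Every relation among the
  elements of $A_\pi$ is a combination of the defining ones, so its
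  coefficients are even outside the image of $\pi$.

  Let $V$ consist of $R$, the index $i$, and the non-zero values of
  $\pi$, so that $r \le |V| \le 2r + 1 \le 3r$. A vector representing $0$
  in $\Gamma$ becomes a relation for $A_\pi$ when its $i$th entry is
  merged into its $i^*$th entry. Its entries outside $V$ are therefore
  even. Identifying $G$ with the elements of degree zero, reduction of
  these entries modulo $2$ gives a well-defined homomorphism
  $G \to \Z_2^{n - |V|}$. It is onto, as the $\gamma_l$ with $l \notin V$
  map to a basis. It vanishes on the subgroup $G_V$ generated by the
  differences $a_l - a_{l'}$ with $l, l' \in V$. Hence
  \[ |G_V| \le \frac{|G|}{2^{n - |V|}} \le 1.04 \cdot 2^{|V|}. \]

  A translate of $\{a_l \mid l \in V\}$ is a UMS set spanning $G_V$ with
  $r$ distinct doubles, so Lemma \ref{lem: linear} applies to it. We
  obtain $t \in \Gamma$ of degree $1$ such that
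  $2g_j - t \in \{g_1, \ldots, g_n, t\}$ for all $j \in V$. Since
  $R \subset V$, this holds for all $j \in [n]$, and Lemma
  \ref{lem: recognize} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: groups}]
  Let $A \subset G$ be a UMS set of size $n$. After a translation, it
  spans a subgroup $G_0$, and Lemma \ref{lem: twins} gives
  $r(A) \ge r_0$. By Theorem \ref{thm: sets}, $G_0 \cong G_\pi$ with
  $\pi$ admissible. Since $|G_0| \ge \frac{3}{4} \cdot 2^n > |G|/2$, we
  have $G = G_0$. Lemma \ref{lem: doubling} now shows that $G$ has the
  stated form. (In case (iii), $\sum_i (2^{k_i} - 1) = n - c < n$.)

  Conversely, a group $\prod_i \Z_{2^{k_i}}$ of order $2^n$ is $G_\pi$
  for the map consisting of disjoint paths with $k_i$ vertices leading to
  $0$. For a group of the second kind, let the paths lead into a cycle of
  length $c$ instead. The heights along the $i$th path are
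  $0, 1, \ldots, k_i - 1$, so $\pi$ satisfies (ii), and $G_\pi \cong G$
  by Lemma \ref{lem: doubling}. In both cases, $A_\pi$ is a UMS set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: ratios}]
  If $r(A) \ge r_0$, the ratio is $1$ or $1 - 2^{-c}$ by Theorem
  \ref{thm: sets}. Otherwise, repeated use of Lemma \ref{lem: twins}
  leads to a set with the same ratio and size $n < 2r_0$. Only finitely
  many ratios at most $1.04$ can arise from these sizes.
\end{proof}

\section{Concluding remarks} \label{sec: conclusions}

Theorem \ref{thm: sets} shows that when $r(A)$ is large, the order of $G$
cannot lie in the interval $(2^n, 1.04 \cdot 2^n]$. The constant is
limited by Step 7, which works for any value below $1.05$. It cannot be
raised to $9/8$, as is shown for $n \ge 5$ by
\[ A = \{ (2^i, 0) \mid 0 \le i < n - 3 \} \cup
\{ (0, 1), (0, 2), (0, 4) \} \subset \Z_{2^{n-3}} \times \Z_9. \]
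Indeed, a multiset with sum $(-1, 7)$ needs at least $n - 3$ terms of the
first kind and at least three of the second, and the shortest choice is
unique in each case. So $A$ is a spanning UMS set with $r(A) = n$, in a
group of order $\frac{9}{8} \cdot 2^n$.

\begin{ques}
  Does Theorem \ref{thm: sets} remain true, with a suitable $r_0$, when
  $1.04$ is replaced by any constant less than $9/8$?
\end{ques}

The other limitation is the hypothesis $r(A) \ge r_0$. What remains of
Conjecture \ref{conj}, and of the list of ratios in Corollary
\ref{cor: ratios}, is a finite problem. However, our argument gives no
value of $r_0$ that would bring it within reach of computation.

\begin{ques}
  If a UMS set of size $n$ spans a group $G$ with $|G| < 2^n$, must $|G|$
  be of the form $2^n - 2^k$?
\end{ques}

\end{document}
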